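\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\allowdisplaybreaks[1]

\begin{document}

\title{The exact convergence rate of the two-dimensional Euler-$\alpha$ model\\ to the Euler equations for vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Keywords:} Euler-$\alpha$; second-grade fluid; vortex patch; optimal convergence rate; saturation.

\noindent\textbf{Mathematics Subject Classification:} 76B03, 35Q35, 76B47.

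\begin{abstract}
We determine how fast vortex patch solutions of the two-dimensional Euler-$\alpha$ equations approach those of the Euler equations. For every simply connected patch with $C^{1,\gamma}$ boundary, other than a disc, the largest $L^2$ distance between the velocities over a time interval is comparable, from above and from below, to an explicit norm of the initial boundary. The known rate $\alpha^{3/2}$ is thereby replaced by the optimal rate $\alpha^{3/2+\gamma}$. The rate is $\alpha^3$ precisely for boundaries of class $H^{5/2}$, and only discs do better. For classical planar solutions we raise the rate from $\alpha^2$ to the optimal $\alpha^4$.
\end{abstract}

\section{Introduction}

An inviscid second-grade fluid \cite{DF} is governed by the Euler-$\alpha$ equations \cite{HMR},
\[
\partial_tv^\alpha+(u^\alpha\cdot\nabla)v^\alpha+v^\alpha_j\nabla u^\alpha_j+\nabla p^\alpha=0,\qquad v^\alpha=(1-\alpha^2\Delta)u^\alpha,\qquad \diver u^\alpha=0 .
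\]
The length $\alpha>0$ can be read as a material constant or as the width of a filter. In the plane, $q^\alpha=\curl v^\alpha$ solves
\begin{equation}\label{eq:alpha}
\partial_tq^\alpha+u^\alpha\cdot\nabla q^\alpha=0,\qquad v^\alpha=K*q^\alpha,\qquad u^\alpha=Jv^\alpha .
\end{equation}
Here $K(x)=x^\perp/(2\pi|x|^2)$, and $J=(1-\alpha^2\Delta)^{-1}$ is convolution with $G^\alpha(x)=K_0(|x|/\alpha)/(2\pi\alpha^2)$, where $K_0,K_1$ denote the modified Bessel functions. Setting $\alpha=0$ gives the Euler equations
\begin{equation}\label{eq:euler}
\partial_tq+v\cdot\nabla q=0,\qquad v=K*q .
\end{equation}
Both systems are globally well posed for vorticity in $L^1\cap L^\infty$ \cite{Y,OS}. We always give them the same initial vorticity $q^{in}$.

The starting point of this paper is the work of Linshiz and Titi \cite{LT}. For initial velocity in $H^m$ they proved that $v^\alpha-v$ is $O(\alpha)$ in $H^{m-1}$ and $O(\alpha^2)$ in $H^{m-2}$. For a simply connected vortex patch with $C^{1,\gamma}$ boundary they proved
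\begin{equation}\label{eq:LT}
\|v^\alpha(t)-v(t)\|_{L^2}\le C(t)\,\alpha^{3/2}.
\end{equation}
These rates match those of the inviscid limit with viscosity $\alpha^2$ \cite{CW,AD,M}; for patches the viscous rate is optimal \cite{AD}. For vorticity that is merely bounded, rates with an exponent decaying in time are given in \cite{OS,ACS}. Domains with no-slip walls are treated in \cite{LNTZ,BI}, and the Sobolev rates of \cite{LT} have recently been obtained for the Leray-$\alpha$ model \cite{SW}. To our knowledge \eqref{eq:LT} has remained the best estimate for patches; see the discussion in \cite{ACS}.

We show that in the plane the analogy with viscosity underestimates the accuracy of the model. To leading order the filter changes the velocity \emph{along} the level lines of the vorticity, and such a change does not affect the vorticity. For patches we identify the true size of the error. Write the initial boundary as the graph of a periodic function $h$ in smooth coordinates, and put
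\begin{equation}\label{eq:E}
\E(\alpha)=\Big(\alpha^6+\sum_{n\ne0}\frac{\min(1,\alpha|n|)^6}{|n|}\,|\hat h(n)|^2\Big)^{1/2}.
\end{equation}
Our main result, Theorem \ref{thm:main}, is that for every patch covered by \eqref{eq:LT}, except the discs, for every $T>0$, and for small $\alpha$,
\[
c\,\E(\alpha)\le\sup_{0\le t\le T}\|v^\alpha(t)-v(t)\|_{L^2}\le C\,\E(\alpha).
\]
For a disc the error is zero. In particular, the optimal rates in the H\"older classes are as follows.
\[
\begin{array}{c|cccc}
\text{boundary}&C^{1,\gamma},\ 0<\gamma<1&C^{2,\gamma},\ 0<\gamma<\frac12&C^{2,1/2}&C^{2,\gamma},\ \gamma>\frac12\\[2pt]\hline
\text{rate}\rule{0pt}{12pt}&\alpha^{3/2+\gamma}&\alpha^{5/2+\gamma}&\alpha^3|\log\alpha|^{1/2}&\alpha^3
\end{array}
\]
Conversely, the rate determines the Besov regularity of the boundary. The form of \eqref{eq:E} can be guessed from a straight front: the filter shifts the frequency of a small wave of wave number $n$ by $\frac{\alpha n}{2}\big((1+\alpha^2n^2)^{-1/2}-1\big)$, and the $L^2$ norm of the velocity measures boundary displacements in $H^{-1/2}$.

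Several ingredients come from elsewhere. We use the persistence of patch regularity due to Chemin \cite{C} and Bertozzi--Constantin \cite{BC}. As in Masmoudi's treatment of the inviscid limit \cite{M}, we smooth the data, in the manner of Bona and Smith \cite{BS}, and we need a Lipschitz bound only for Euler solutions. The long-wave law by which the kernel $K_0$ moves a front, with normal speed proportional to the derivative of the curvature, was derived formally for shallow-water fronts in \cite{NDS}; it is the curve flow of \cite{GP}. The form of our theorem is modelled on the saturation theorems of approximation theory \cite{BB}.

The paper is organized as follows. Section \ref{sec:classical} contains a stability lemma and the rate $\alpha^4$ for classical planar solutions. Section \ref{sec:patch} treats patches: we prove the upper bound, compute the limit of $\alpha^{-3}(v^\alpha-v)$ for $H^{5/2}$ boundaries, and prove the lower bound. The estimates on contour integrals are proved in the Appendix.

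Throughout, $T>0$ is fixed. Constants, including those implicit in $\lesssim$ and $O(\cdot)$, may depend on $T$ and on the initial datum, but not on $\alpha$. We do not track their growth in $T$. The lower bounds concern the supremum over $[0,T]$, and we make no claim in three dimensions.

\section{Classical solutions}\label{sec:classical}

For the same data as in \cite{LT}, with $m>3$, the next theorem gains a factor $\alpha$ in both $H^{m-1}$ and $H^{m-2}$, and reaches the fourth order in $H^{m-3}$.

\begin{theorem}\label{thm:smooth}
Let $v^{in}\in H^m(\R^2)$ be divergence free, with $m>3$. For small $\alpha$ and $0\le\mu\le2$,
\[
\sup_{0\le t\le T}\|v^\alpha(t)-v(t)\|_{H^{m-1-\mu}}\le C\alpha^{2+\mu}.
\]
If $\diver(\Delta q^{in}\,\nabla^\perp q^{in})\ne0$, then also $\sup_{0\le t\le T}\|v^\alpha(t)-v(t)\|_{L^2}\ge c\,\alpha^4$ for some $c>0$.
\end{theorem}

We write $\|f\|_*=\sup\{\langle f,\phi\rangle:\phi\in C_c^\infty,\ \|\nabla\phi\|_{L^2}\le1\}$ for the norm of $\dot H^{-1}(\R^2)$. Thus $\|f\|_*=\|K*f\|_{L^2}$ and $\|\diver F\|_*\le\|F\|_{L^2}$. Bounded, compactly supported functions of mean zero belong to $\dot H^{-1}$, and the smooth ones among them are dense.

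\begin{lemma}\label{lem:stab}
Let $(\bar q,\bar v)$ solve \eqref{eq:euler} and let $q^\alpha$ solve \eqref{eq:alpha}, possibly with different data. Suppose that $\bar q\in L^\infty(0,T;L^2)$, that $\bar v$ is bounded, that $|\nabla\bar v|,|q^\alpha|\le B$, and that $f^\alpha=q^\alpha-\bar q\in L^\infty(0,T;\dot H^{-1})$. Put
\[
\bar u=J\bar v,\qquad b=\bar u-\bar v=\alpha^2\nabla^\perp J\bar q,\qquad R=\diver(\bar q\,b),
\]
and let $Y_t$ be the flow of $\bar u$. Then for $\phi_0\in H^1$ and $\phi(t)=\phi_0\circ Y_t^{-1}$,
\begin{equation}\label{eq:duh}
\langle f^\alpha(t),\phi(t)\rangle=\langle f^\alpha(0),\phi_0\rangle+\int_0^t\Big(\langle q^\alpha(u^\alpha-\bar u),\nabla\phi\rangle-\langle R,\phi\rangle\Big)dt',
\end{equation}
and
\begin{equation}\label{eq:stab}
\sup_{[0,T]}\|f^\alpha\|_*\le C(B,T)\Big(\|f^\alpha(0)\|_*+\int_0^T\|R\|_*\,dt\Big).
\end{equation}
The same holds for $\alpha=0$, with $J$ the identity and $R=0$.
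\end{lemma}

\begin{proof}
The difference of the two equations is
\begin{equation}\label{eq:diff}
\partial_tf^\alpha+\diver(\bar uf^\alpha)=-\diver\big(q^\alpha(u^\alpha-\bar u)\big)-R .
\end{equation}
Since $G^\alpha$ is a probability density, $|\nabla\bar u|\le B$. Hence $Y_t$ is bi-Lipschitz and preserves area, and $\|\nabla\phi(t)\|_{L^2}$ is comparable to $\|\nabla\phi_0\|_{L^2}$. Testing \eqref{eq:diff} with $\phi$ gives \eqref{eq:duh}, first for $\phi_0\in C_c^\infty$ and then by density. As $\|u^\alpha-\bar u\|_{L^2}\le\|f^\alpha\|_*$, duality and Gr\"onwall's lemma give \eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By \cite[Theorem 2.2]{LT}, $v$ and $v^\alpha$ are bounded in $C([0,T];H^m)$ for small $\alpha$. Apply Lemma \ref{lem:stab} with $\bar q=q$. Because $\nabla^\perp q\cdot\nabla q=0$,
\begin{equation}\label{eq:Rsmooth}
R=\alpha^2\nabla^\perp(Jq-q)\cdot\nabla q=-\alpha^4\diver(J\Delta q\,\nabla^\perp q).
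\end{equation}
Thus $\|R\|_*\le\alpha^4\|\Delta q\|_{L^2}\|\nabla q\|_{L^\infty}$, and $\|v^\alpha-v\|_{L^2}\lesssim\alpha^4$.

Let $k=m-2-\mu\in(-1,m-2]$. We use two standard facts \cite[Chapters 2 and 3]{BCD}. Multiplication by an element of $H^{m-2}$ is bounded on $H^k$, since $m-2>1$. Transport by a divergence-free field bounded in $H^m$ is also bounded on $H^k$. The symbol of $J-1$ is at most $(\alpha|\xi|)^\mu$ in modulus, so the first form of \eqref{eq:Rsmooth} gives $\|R\|_{H^k}\lesssim\alpha^{2+\mu}$. Now
\[
\partial_tf^\alpha+u^\alpha\cdot\nabla f^\alpha=-J(v^\alpha-v)\cdot\nabla q-R,\qquad
\|v^\alpha-v\|_{H^{k+1}}\lesssim\alpha^4+\|f^\alpha\|_{H^k},
\]
and Gr\"onwall's lemma yields the upper bound.

For the lower bound, test \eqref{eq:diff} with a fixed $\phi\in C_c^\infty$ to get $|\int_0^t\langle R,\phi\rangle dt'|\le C_\phi\sup\|f^\alpha\|_*$. Suppose that $\sup\|f^\alpha\|_*=o(\alpha^4)$ along a sequence. By \eqref{eq:Rsmooth}, $\int_0^t\langle\Delta q\,\nabla^\perp q,\nabla\phi\rangle dt'=0$ for all $t$ and $\phi$. The integrand is continuous in time, so it vanishes at $t=0$, contrary to the hypothesis.
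\end{proof}

\section{The vortex patch case}\label{sec:patch}

Let $q^{in}=\chi_{\Omega^{in}}$, where $\Omega^{in}$ is a bounded, simply connected domain with $C^{1,\gamma}$ boundary, $0<\gamma<1$. Any other nonzero strength reduces to this one by a change of time scale and a reflection. We study
\[
\eps=\eps(\alpha)=\sup_{0\le t\le T}\|v^\alpha(t)-v(t)\|_{L^2}=\sup_{0\le t\le T}\|q^\alpha(t)-q(t)\|_* .
\]

Let $\T=\R/2\pi\mathbb Z$ and $a\wedge c=a^\perp\cdot c$. Fix a smooth embedding $\Xi:\T\times[-y_0,y_0]\to\R^2$ with $\partial_\sigma\Xi\wedge\partial_y\Xi=1$, such that
\[
\partial\Omega^{in}=\{\Xi(\sigma,h(\sigma)):\sigma\in\T\},\qquad \Xi^{-1}(\Omega^{in})=\{y>h(\sigma)\},
\]
with $h\in C^{1,\gamma}(\T)$ and $\|h\|_{L^\infty}<y_0$. Such coordinates always exist. Take the collar swept out by a smooth transversal field from a smooth curve that is $C^1$-close to $\partial\Omega^{in}$, and replace the transversal coordinate by the integral of the Jacobian. The quantity $\E=\E(\alpha)$ is defined by \eqref{eq:E}; any choice of $\Xi$ will do.

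On $\T$ we put $\|u\|_{\dot H^s}^2=2\pi\sum_{n\ne0}|n|^{2s}|\hat u(n)|^2$. A prime denotes $\partial_\sigma$, $|D|$ is the multiplier $|n|$, and $\Delta_j$ are the dyadic blocks. With $\delta_\omega u=u(\cdot+\omega)-u$, the seminorm $\|u\|_{\dot H^{1/2}}$ is equivalent to $[\delta_\omega u]$, where
\[
[r_\omega]=\Big(\int_{-\pi}^{\pi}\|r_\omega\|_{L^2}^2\,\omega^{-2}d\omega\Big)^{1/2}.
\]
Since $|\delta_\omega a|\le\min(2\|a\|_{L^\infty},|\omega|\,\|a'\|_{L^\infty})$, this gives
\begin{equation}\label{eq:mult}
\|au\|_{H^{1/2}}\lesssim\big(\|a\|_{L^\infty}+\alpha\|a'\|_{L^\infty}\big)\big(\|u\|_{H^{1/2}}+\alpha^{-1/2}\|u\|_{L^2}\big).
\end{equation}

We compare both $q$ and $q^\alpha$ with a smoothed Euler patch. Fix an even $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For $M\ge1$ let $S_M$ be the multiplier $\zeta(\alpha n/M)$, and put
\[
\bar h=S_Mh,\qquad g=\bar h-h,\qquad \theta_M=\|g\|_{\dot H^{-1/2}},\qquad A_M=1+\|\bar h\|_{H^{5/2}} .
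\]
Constants are independent of $M$ and of the second parameter $L$ used below, unless a subscript says otherwise. Directly from \eqref{eq:E},
\begin{equation}\label{eq:compare}
\theta_M\lesssim\E,\qquad \alpha^3A_M\lesssim M^3\E,\qquad \E\lesssim\theta_M+\alpha^3A_M .
\end{equation}
We assume that $\alpha$ is small and that $M\alpha^\gamma\le1$. Then
\begin{equation}\label{eq:hbar}
\|\bar h\|_{C^{1,\gamma}}\lesssim1,\qquad\|g\|_{L^\infty}\lesssim\alpha^{1+\gamma},\qquad\|\bar h''\|_{L^\infty}\lesssim(M/\alpha)^{1-\gamma}\le\alpha^{-1}.
\end{equation}
Let $(\bar q,\bar v)$ be the Euler patch whose initial boundary is $z_0(\sigma)=\Xi(\sigma,\bar h(\sigma))$. It has the same area as $\Omega^{in}$, because $g$ has mean zero. Let $X_t$ be the flow of $\bar v$ and put $z(\cdot,t)=X_t\circ z_0$, a positively oriented parametrization of the boundary. We keep the notation $\bar u,b,R,Y_t,f^\alpha$ of Lemma \ref{lem:stab} and put $f=q-\bar q$. Thus $f(0)=f^\alpha(0)=:f_0$.

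The following is the global regularity theorem for patches \cite{C,BC}; see also \cite[Chapter 8]{MB}.

\begin{proposition}\label{prop:BC}
The map $z$ is smooth on $\T\times[0,T]$, and on $[0,T]$
\begin{equation}\label{eq:BC}
\|\bar v\|_{W^{1,\infty}}+\|z\|_{C^{1,\gamma}}\lesssim1,\qquad|z(\sigma+\eta)-z(\sigma)|\gtrsim|\eta|\quad(|\eta|\le\pi).
\end{equation}
The bounds \eqref{eq:BC} also hold for the original solution $v$ and its boundary.
\end{proposition}

The constants are uniform because the bounds of \cite{BC} depend only on the area, on the $C^{1,\gamma}$ norm of an initial defining function, and on the lower bound for its gradient on the boundary. Here that function is a truncation of $y-\bar h(\sigma)$. The bound on $z'$ follows since $z'$ is a time-independent $C^\gamma$ multiple of $\nabla^\perp\varphi\circ z$, with $\varphi$ the transported defining function.

As $X_t$ is bi-Lipschitz, the trace theorem and Poincar\'e's inequality in the collar give
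\begin{equation}\label{eq:trace}
\|\phi\circ z(t)\|_{\dot H^{1/2}}\lesssim\|\nabla\phi\|_{L^2}.
\end{equation}
Write $b=\nabla^\perp\Phi$ with $\Phi=\alpha^2J\bar q$, and define $\Psi(\sigma,t)$ by
\[
\Phi\circ z=\tfrac12\alpha^2-\alpha^3\Psi .
\]
By Stokes' theorem,
\begin{equation}\label{eq:R}
\langle R,\phi\rangle=-\langle\bar q,b\cdot\nabla\phi\rangle=-\oint\Phi\,d\phi=\alpha^3\int_\T\Psi\,(\phi\circ z)'\,d\sigma .
\end{equation}
The next lemma is proved in the Appendix. We write $\Psi_0=\Psi(\cdot,0)$, $\ell=|z_0'|$ and $\gamma_*=\frac13+\frac2{3+\gamma}<1$.

\begin{lemma}\label{lem:contour}
\begin{enumerate}
\item[(i)] On $[0,T]$ we have $\|\partial_tz'\|_{L^\infty}\lesssim1$ and $\|z\|_{H^{5/2}}+\|\Psi\|_{H^{1/2}}+\|\partial_t\Psi\|_{H^{1/2}}\lesssim A_M$.
\item[(ii)] For any patch whose boundary $z$ obeys \eqref{eq:BC}, $b\circ z=-\frac\alpha2\,z'/|z'|+O(\alpha^{1+\gamma})$.
\item[(iii)] For a fixed patch whose boundary $z\in H^{5/2}$ obeys \eqref{eq:BC}, we have $\|\Psi\|_{H^{1/2}}\lesssim1+\|z\|_{H^{5/2}}$, and $\Psi\to\kappa/4$ in $H^{1/2}$ as $\alpha\to0$. Here $\kappa$ is the curvature.
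\item[(iv)] If $1\le L\le M/2$, then $A_L\le C_L\big(\|S_{2L}\Psi_0\|_{\dot H^{1/2}}+\alpha^\gamma A_M+A_M^{\gamma_*}\big)$.
\end{enumerate}
\end{lemma}

The difference $f_0$ lives on a thin strip, and we can collapse it onto the smoothed curve.

\begin{lemma}\label{lem:strip}
For $\psi\in H^1(\R^2)$,
\[
\Big|\langle f_0,\psi\rangle-\int_\T g\,\psi\circ z_0\,d\sigma\Big|\lesssim\alpha^{\gamma/2}\theta_M\|\nabla\psi\|_{L^2}.
\]
In particular, $\|f_0\|_*\lesssim\theta_M$.
\end{lemma}

\begin{proof}
We have $\langle f_0,\psi\rangle=\int_\T\int_{h}^{\bar h}\psi\circ\Xi\,dy\,d\sigma$. By the Cauchy--Schwarz inequality, the left side in the lemma is at most
\[
\int_\T|g|^{3/2}\|\partial_y(\psi\circ\Xi)\|_{L^2_y}\,d\sigma\lesssim\|g\|_{L^3}^{3/2}\|\nabla\psi\|_{L^2}.
\]
Moreover,
\[
\|\Delta_jg\|_{L^3}\le\|\Delta_jg\|_{L^2}^{2/3}\|\Delta_jg\|_{L^\infty}^{1/3}\lesssim(2^{j/2}\theta_M)^{2/3}\,2^{-j(1+\gamma)/3}=\theta_M^{2/3}2^{-j\gamma/3}.
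\]
Only $2^j\gtrsim1/\alpha$ contributes, so $\|g\|_{L^3}^{3/2}\lesssim\alpha^{\gamma/2}\theta_M$. The last assertion follows from \eqref{eq:trace}, as $g$ has mean zero.
\end{proof}

The upper bound is now immediate.

\begin{proposition}\label{prop:upper}
On $[0,T]$,
\begin{equation}\label{eq:upper}
\|R\|_*\lesssim\alpha^3A_M,\qquad\|f\|_*\lesssim\theta_M,\qquad\|f^\alpha\|_*\lesssim\theta_M+\alpha^3A_M .
\end{equation}
Consequently $\eps\lesssim\E$.
\end{proposition}

\begin{proof}
The first bound follows from \eqref{eq:R}, \eqref{eq:trace} and Lemma \ref{lem:contour}(i). The other two follow from Lemmas \ref{lem:stab} and \ref{lem:strip}. Finally, take $M=1$ and use $q^\alpha-q=f^\alpha-f$ and \eqref{eq:compare}.
\end{proof}

For $H^{5/2}$ boundaries we can identify the leading term of the error. In the following statement $\Omega(t)$ is the Euler patch and $s$ is arc length.

\begin{theorem}\label{thm:limit}
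Let $h\in H^{5/2}$. For every $t\in[0,T]$, $\alpha^{-3}(v^\alpha-v)(t)$ converges in $L^2$ to $w(t)=K*\rho(t)$, where $\rho\in L^\infty(0,T;\dot H^{-1})$ solves, in Duhamel form, the linearized Euler equation
\[
\partial_t\rho+\diver(v\rho+qw)=\tfrac14\,\partial_s\kappa\;\delta_{\partial\Omega(t)},\qquad\rho(0)=0 .
\]
If $w$ vanishes on $[0,T]$, then $\Omega^{in}$ is a disc.
\end{theorem}

\begin{proof}
Take $M=1$ and let $\alpha\to0$. Then $A_1$ stays bounded and $\theta_1\to0$. By \eqref{eq:upper} and \eqref{eq:BC}, $\bar v\to v$ uniformly, so the smoothed boundaries converge uniformly to the Lagrangian parametrization of $\partial\Omega(t)$. By Lemma \ref{lem:contour}(i), that parametrization is bounded in $H^{5/2}$ on $[0,T]$.

For the rest of the proof we use Lemma \ref{lem:stab} with $\bar q=q$, without smoothing. By \eqref{eq:R} and Lemma \ref{lem:contour}(iii), $\alpha^{-3}R(t)$ is bounded in $\dot H^{-1}$. For each $t$ it converges in that space to $R_0(t)$, where $\langle R_0,\phi\rangle=\frac14\oint_{\partial\Omega(t)}\kappa\,d\phi$. Note that $-R_0$ is the forcing in the theorem.

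Let $U^\alpha(t,t')$ and $U(t,t')$ be the solution operators for transport by $Jv$ and by $v$. They are uniformly bounded on $\dot H^{-1}$. Also $U^\alpha\to U$ strongly, since the flows converge uniformly and smooth, compactly supported functions of mean zero are dense. By \eqref{eq:diff}, $\rho^\alpha=\alpha^{-3}(q^\alpha-q)$ satisfies
\[
\rho^\alpha(t)=-\int_0^tU^\alpha(t,t')\big(\diver(q^\alpha JK*\rho^\alpha)+\alpha^{-3}R\big)(t')\,dt'.
\]
Let $\rho$ be the unique bounded solution of the Volterra equation
\[
\rho(t)=-\int_0^tU(t,t')\big(\diver(q\,K*\rho)+R_0\big)(t')\,dt' .
\]
We have $q^\alpha(t)\to q(t)$ in $L^2$, because the convergence holds weakly and the norms agree. Hence $q^\alpha JK*\rho\to qK*\rho$ in $L^2$ at each time. By dominated convergence,
\[
\|(\rho^\alpha-\rho)(t)\|_*\le C\int_0^t\|\rho^\alpha-\rho\|_*\,dt'+o^\alpha(t),
\]
where $o^\alpha$ is uniformly bounded and tends to zero pointwise. Gr\"onwall's lemma gives the convergence.

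If $\rho\equiv0$, then $\int_0^tU(0,t')R_0(t')\,dt'=0$ for all $t$, so $R_0(t)=0$ for almost every $t$. At such a time the curvature is constant and $\Omega(t)$ is a disc. Discs are stationary, so $\Omega^{in}$ is a disc by uniqueness.
\end{proof}

We turn to the lower bound and return to the smoothed patch $\bar q$. The key step is to control the consistency error at time zero by the actual error $\eps$. For real $p\in H^{3/2}(\T)$ put
\[
I(p)=\int_\T\Big(\alpha^3\Psi_0+\frac{\alpha g}{2\ell}\Big)p'\,d\sigma,\qquad N(p)=\|p\|_{H^{1/2}}+\alpha\|p\|_{H^{3/2}} .
\]
The first term of $I$ sees the low frequencies of the boundary. The second sees the high ones, which the filter shifts along the boundary at speed $\alpha/2$.

\begin{lemma}\label{lem:key}
For $0<t\le T$,
\[
|I(p)|\lesssim\Big(\frac\eps t+\theta_M\Big)\|p\|_{H^{1/2}}+\Big(\eps+(t+\alpha^{\gamma/2})(\theta_M+\alpha^3A_M)\Big)N(p).
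\]
\end{lemma}

\begin{proof}
By density we may take $p$ smooth. Write $n_0=\|p\|_{H^{1/2}}$ and $N=N(p)$. For a small fixed $y_1$ define $\phi_0$, supported in the collar, by
\[
\phi_0\big(\Xi(\sigma,\bar h(\sigma)+y)\big)=\zeta(y/y_1)\sum_n\hat p(n)e^{in\sigma-n^2y^2}.
\]
Then $\phi_0\circ z_0=p$, and by \eqref{eq:hbar} we have $\|\phi_0\|_{H^1}\lesssim n_0$ and $\alpha\|\phi_0\|_{H^2}\lesssim N$. The Lipschitz bound on $\bar v$ gives
\[
|b|\lesssim\alpha,\qquad|\nabla b|\lesssim1,\qquad|\nabla^2\bar u|\le\|\nabla G^\alpha\|_{L^1}\|\nabla\bar v\|_{L^\infty}\lesssim\alpha^{-1}.
\]
Therefore
\begin{equation}\label{eq:Y}
|Y_t-X_t|\lesssim\alpha t,\qquad|DY_t^{\pm1}-\mathrm{Id}|\lesssim t,\qquad|D^2Y_t^{\pm1}|\lesssim\alpha^{-1}.
\end{equation}
So $\phi(t)=\phi_0\circ Y_t^{-1}$ satisfies $\|\phi\|_{H^1}\lesssim n_0$ and $\|b\cdot\nabla\phi\|_{H^1}\lesssim N$.

The difference $d=q^\alpha-q$ solves
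\[
\partial_td+\diver(\bar ud)=-\diver\big(q^\alpha(u^\alpha-\bar u)-q(v-\bar v)+qb\big),\qquad d(0)=0 .
\]
Test this with $\phi$, and use $\|f\|_*\lesssim\theta_M$ and $\|f^\alpha\|_*\lesssim\theta_M+\eps$. We get
\begin{equation}\label{eq:avg}
\Big|\int_0^t\langle q,b\cdot\nabla\phi\rangle\,dt'\Big|\lesssim(\eps+t\theta_M)\,n_0 .
\end{equation}
We now evaluate the integrand at a time $t$, writing $q=\bar q+f^\alpha-d$. The contribution of $d$ is $O(\eps N)$.

For $\bar q$, put $p_t=\phi(t)\circ z(t)$. Then $\partial_tp_t=-(b\cdot\nabla\phi)\circ z$, so $\|p_t-p\|_{\dot H^{1/2}}\lesssim tN$ by \eqref{eq:trace}. By \eqref{eq:R} and Lemma \ref{lem:contour}(i),
\begin{equation}\label{eq:low}
\langle\bar q,b\cdot\nabla\phi\rangle=-\alpha^3\int_\T\Psi\,p_t'\,d\sigma=-\alpha^3\int_\T\Psi_0\,p'\,d\sigma+O(t\alpha^3A_MN).
\end{equation}

For $f^\alpha$, note that $(b\cdot\nabla\phi)(t)\circ Y_t=W_t\cdot\nabla\phi_0$, where $W_t=(DY_t)^{-1}\,b(t)\circ Y_t$. This function has $H^1$ norm $O(N)$. Use it in place of $\phi_0$ in \eqref{eq:duh}, and then apply \eqref{eq:upper} and Lemma \ref{lem:strip}:
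\begin{equation}\label{eq:high}
\langle f^\alpha,b\cdot\nabla\phi\rangle=\int_\T g\,(W_t\cdot\nabla\phi_0)\circ z_0\,d\sigma+O\big((t+\alpha^{\gamma/2})(\theta_M+\alpha^3A_M)N\big).
\end{equation}
By \eqref{eq:Y}, \eqref{eq:hbar} and Lemma \ref{lem:contour}(i) and (ii),
\[
W_t\circ z_0=-\frac{\alpha z_0'}{2\ell}+e,\qquad\|e\|_{L^\infty}\lesssim\alpha(t+\alpha^\gamma),\qquad\|e'\|_{L^\infty}\lesssim1 .
\]
Extend $e$ to the collar independently of $y$. Then $\|e\cdot\nabla\phi_0\|_{H^1}\lesssim(t+\alpha^\gamma)N+n_0$. By \eqref{eq:trace}, the integral in \eqref{eq:high} equals
\[
-\int_\T\frac{\alpha g}{2\ell}\,p'\,d\sigma+O\big(\theta_M((t+\alpha^\gamma)N+n_0)\big).
\]
Together with \eqref{eq:low}, this shows that
\[
\langle q,b\cdot\nabla\phi\rangle(t)=-I(p)+O\Big(\theta_Mn_0+\big(\eps+(t+\alpha^{\gamma/2})(\theta_M+\alpha^3A_M)\big)N\Big).
\]
Insert this into \eqref{eq:avg} and divide by $t$.
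\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $q^{in}=\chi_{\Omega^{in}}$, where $\Omega^{in}$ is a bounded, simply connected domain with $C^{1,\gamma}$ boundary, $0<\gamma<1$, and let $T>0$. If $\Omega^{in}$ is a disc, then $v^\alpha=v$. Otherwise there are $c,C,\alpha_0>0$, depending on $\Omega^{in}$, $\Xi$, $\gamma$ and $T$, such that for $0<\alpha\le\alpha_0$
\[
c\,\E(\alpha)\le\sup_{0\le t\le T}\|v^\alpha(t)-v(t)\|_{L^2}\le C\,\E(\alpha).
\]
\end{theorem}

\begin{proof}
A disc is stationary for both systems, by symmetry. The upper bound is Proposition \ref{prop:upper}. We prove the lower bound in three steps.

\emph{Step 1: high frequencies.} We claim that for $L\ge\max(2,1/T)$,
\begin{equation}\label{eq:tail}
\theta_L\lesssim\eps+(L^{-1}+\alpha^{\gamma/2})\,\E .
\end{equation}
Take $M=1$. Then $(1-S_L)g=-(1-S_L)h$ has $\dot H^{-1/2}$ norm $\theta_L$. Let $p_1$ have mean zero, with $p_1'=\alpha^{-1}|D|^{-1}(1-S_L)^2g$. Its spectrum lies in $|n|\ge L/\alpha$, and
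\[
\alpha\int_\T g\,p_1'\,d\sigma=\theta_L^2,\qquad\|p_1\|_{H^{1/2}}\lesssim\theta_L/L,\qquad\alpha\|p_1\|_{H^{3/2}}\lesssim\theta_L .
\]
Put $p=\ell p_1$. Since $M=1$, we have $\ell\asymp1$, $|\ell'|\lesssim\alpha^{-1}$ and $|\ell''|\lesssim\alpha^{-2}$. Apply \eqref{eq:mult} with $a=\ell$, $\alpha\ell'$ or $\alpha\ell'/\ell$, and with $u=p_1$ or $p_1'$. For these $u$ the $L^2$ term in \eqref{eq:mult} is dominated by the $H^{1/2}$ term. Hence
\[
\|p\|_{H^{1/2}}+\|\alpha\ell'p_1/\ell\|_{H^{1/2}}\lesssim\theta_L/L,\qquad N(p)\lesssim\theta_L .
\]
By \eqref{eq:compare} and Lemma \ref{lem:contour}(i), it follows that $I(p)=\frac12\theta_L^2+O(\E\theta_L/L)$. On the other hand, Lemma \ref{lem:key} with $t=1/L$ gives $|I(p)|\lesssim\big(\eps+(L^{-1}+\alpha^{\gamma/2})\E\big)\theta_L$. This proves \eqref{eq:tail}.

Now fix $L$ large. By \eqref{eq:compare} and \eqref{eq:tail}, for small $\alpha$,
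\begin{equation}\label{eq:reduce}
\E\lesssim\eps+\alpha^3A_L .
\end{equation}

\emph{Step 2: low frequencies.} Let $M\ge2L$ and $\Lambda=\|S_{2L}\Psi_0\|_{\dot H^{1/2}}$. Let $p$ have mean zero, with $p'=|D|S_{2L}^2\Psi_0$. Then $\int\Psi_0p'\,d\sigma=\Lambda^2$ and $N(p)\le C_L\Lambda$. By \eqref{eq:hbar} and \eqref{eq:mult},
\[
\Big|\int_\T\frac{\alpha g}{\ell}\,p'\,d\sigma\Big|\lesssim\theta_M\big(\alpha\|p'\|_{H^{1/2}}+\alpha^{1/2}\|p'\|_{L^2}\big)\lesssim\theta_MN(p).
\]
Lemma \ref{lem:key} therefore gives, for $0<t\le T$,
\[
\alpha^3\Lambda\le C_L\big(\eps/t+\theta_M+(t+\alpha^{\gamma/2})\alpha^3A_M\big).
\]
Combine this with \eqref{eq:reduce} and Lemma \ref{lem:contour}(iv). By Young's inequality, $A_M^{\gamma_*}\le tA_M+C_t$. Bound $\theta_M$ by \eqref{eq:tail}, with $M$ in place of $L$, and bound $\alpha^3A_M$ by \eqref{eq:compare}. The result is
\[
\E\le C_{L,t}(\eps+\alpha^3)+C_L\big(M^{-1}+(t+\alpha^{\gamma/2})M^3\big)\E .
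\]
Choose first $M$ large, then $t$ small, and then $\alpha_0$ small. The last term is absorbed, and for $\alpha\le\alpha_0$
\begin{equation}\label{eq:almost}
\E\le C(\eps+\alpha^3).
\end{equation}

\emph{Step 3: removal of the term $\alpha^3$.} Suppose that $\eps=o(\alpha^3)$ along a sequence $\alpha\to0$. By \eqref{eq:almost}, the sums $\sum_{|n|\le1/\alpha}|n|^5|\hat h(n)|^2$ are bounded along this sequence, so $h\in H^{5/2}$. Theorem \ref{thm:limit} now applies with $w\equiv0$, and $\Omega^{in}$ is a disc. Hence in every other case $\eps\gtrsim\alpha^3$ for small $\alpha$, and \eqref{eq:almost} gives $\E\lesssim\eps$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, the following hold as $\alpha\to0$.
\begin{enumerate}
\item[(a)] For $1<\beta<5/2$, $\eps=O(\alpha^{\beta+1/2})$ if and only if $h\in B^\beta_{2,\infty}(\T)$.
\item[(b)] $\eps=O(\alpha^3)$ if and only if $h\in H^{5/2}(\T)$, and $\eps=o(\alpha^3)$ if and only if $\Omega^{in}$ is a disc.
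\item[(c)] The rates in the table of the Introduction hold, and each is attained by a patch of the stated class.
\item[(d)] The filtered velocity satisfies $\|u^\alpha(t)-v(t)\|_{L^2}\asymp\alpha^{3/2}$ for every $t\in[0,T]$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have
\[
\E^2\asymp\alpha^6+\sum_{j\ge0}\min(1,2^j\alpha)^6\,2^{-j}\|\Delta_j(h-\hat h(0))\|_{L^2}^2 .
\]
Summing this series gives the upper bounds in (a), (b) and (c). The converse in (a) follows by taking $\alpha=2^{-j}$. The converses in (b) follow from monotone convergence and from $\E\ge\alpha^3$.

For sharpness in (c), take $\Xi=\sqrt{1-2y}\,(\cos\sigma,\sin\sigma)$ and let $h$ be a small multiple of $\sum_{j\ge1}2^{-j\beta}\cos(2^j\sigma)$, with $\beta>1$ not an integer. Then $h\in C^\beta$. Moreover, $\E$ is comparable to $\alpha^{\beta+1/2}$, $\alpha^3|\log\alpha|^{1/2}$ or $\alpha^3$, according as $\beta<5/2$, $\beta=5/2$ or $\beta>5/2$.

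For (d), write $u^\alpha-v=J(v^\alpha-v)+(Jv-v)$. The first term is $O(\alpha^{3/2+\gamma})$ in $L^2$. The second is $O(\alpha^{3/2})$ by Plancherel's theorem, since $q(t)\in\dot B^{1/2}_{2,\infty}$ as in \cite{LT}. It is also uniformly Lipschitz, and by Lemma \ref{lem:contour}(ii) its modulus on $\partial\Omega(t)$ is $\alpha/2+O(\alpha^{1+\gamma})$. So its modulus exceeds $\alpha/4$ on a set of area at least $c\alpha$, which gives the lower bound.
\end{proof}

Thus $\alpha^{3/2}$ is the exact cost of filtering the velocity of a patch, while the error in the unfiltered velocity is always of smaller order.

\section*{Appendix}
\setcounter{section}{1}\setcounter{subsection}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{\Alph{section}}

We prove Lemma \ref{lem:contour}. We use the standard product and composition estimates \cite[Chapter 2]{BCD}, which follow from Bony's decomposition:
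\begin{align}
\|ac\|_{H^{3/2}}+\|ac'\|_{H^{1/2}}&\lesssim\|a\|_{L^\infty}\|c\|_{H^{3/2}}+\|c\|_{L^\infty}\|a\|_{H^{3/2}},\label{eq:prod}\\
\|F(\cdot,u)\|_{H^{3/2}}&\le C(\|u\|_{L^\infty})\,\|F\|_{C^4}\,(1+\|u\|_{H^{3/2}}).\label{eq:comp}
\end{align}
For $|\eta|\le\pi$ put
\[
Q_\eta(\sigma)=\frac{z(\sigma+\eta)-z(\sigma)}\eta=\int_0^1z'(\sigma+\lambda\eta)\,d\lambda,\qquad P_\eta(\sigma)=\int_0^1\lambda z'(\sigma+\lambda\eta)\,d\lambda .
\]
Then $Q_0=z'$ and $\partial_\eta Q_\eta=P_\eta'$. By \eqref{eq:BC}, $Q_\eta$ takes values in a fixed annulus. Functions of $Q_\eta$ are understood to be cut off smoothly outside this annulus. We write $Z=1+\|z\|_{H^{5/2}}$.

\subsection{A tame estimate for the Euler contour}

The contour dynamics equation \cite[Chapter 8]{MB} is
\[
\partial_tz(\sigma)=-\frac1{2\pi}\int_\T\log|z(\sigma)-z(\sigma_1)|\,z'(\sigma_1)\,d\sigma_1 .
\]
Put $D_\eta=Q_\eta-z'$ and $H_\eta=z'(\cdot+\eta)\otimes Q_\eta/|Q_\eta|^2$, and let $\mathcal H_\lambda u=\mathrm{p.v.}\int_{-\pi}^\pi u(\cdot+\lambda\eta)\,d\eta/\eta$. Differentiation in $\sigma$ gives
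\begin{align*}
2\pi\,\partial_tz'&=\mathrm{p.v.}\int_{-\pi}^\pi\frac{Q_\eta\cdot z'}{|Q_\eta|^2}\,z'(\cdot+\eta)\,\frac{d\eta}\eta\\
&=\mathcal H_1z'-H_0\int_0^1\mathcal H_\lambda z'\,d\lambda-\int_{-\pi}^\pi(H_\eta-H_0)D_\eta\,\frac{d\eta}\eta .
\end{align*}
The operators $\mathcal H_\lambda$, $0<\lambda\le1$, are uniformly bounded Fourier multipliers, and they map $C^\gamma$ into $L^\infty$ uniformly. Both $H_\eta-H_0$ and $D_\eta$ are $O(|\eta|^\gamma)$ in $L^\infty$ and $O(Z)$ in $H^{3/2}$. By \eqref{eq:prod}, their product is $O(|\eta|^\gamma Z)$ in $H^{3/2}$. Hence $\|\partial_tz'\|_{L^\infty}\lesssim1$ and $\|\partial_tz'\|_{H^{3/2}}\lesssim Z$. Since $Z(0)\lesssim A_M$ by \eqref{eq:comp}, Gr\"onwall's lemma yields
\begin{equation}\label{eq:tame}
\|\partial_tz'\|_{L^\infty}\lesssim1,\qquad Z+\|\partial_tz'\|_{H^{3/2}}\lesssim A_M .
\end{equation}

\subsection{The filter on the contour}

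Let $k(r)=rK_1(r)$. Then $k(0)=1$ and $dk/dr=-rK_0(r)$, and $|(r\partial_r)^jk|\le C_je^{-r/2}$ for every $j\ge0$. We also recall that
\begin{equation}\label{eq:bessel}
\int_\R K_0(|\eta|)\,d\eta=\pi,\qquad\int_\R k(|\eta|)e^{i\eta\xi}\,d\eta=\pi(1+\xi^2)^{-3/2}.
\end{equation}
By the divergence theorem, $b(x)=-\frac1{2\pi}\oint K_0(|x-x_1|/\alpha)\,dx_1$. Thus
\[
b\circ z=-\frac\alpha{2\pi}\int_{|\eta|\le\pi/\alpha}K_0(|\eta||Q_{\alpha\eta}|)\,z'(\cdot+\alpha\eta)\,d\eta .
\]
Replacing $Q_{\alpha\eta}$ and $z'(\cdot+\alpha\eta)$ by $z'$, and extending the integral to $\R$, costs $O(\alpha^{1+\gamma})$. With \eqref{eq:bessel}, this proves (ii).

Next, $\diver\big(x|x|^{-2}(1-k(|x|/\alpha))\big)=\alpha^{-2}K_0(|x|/\alpha)$, so
\[
\Phi(x)=\frac{\alpha^2}{2\pi}\oint\big(1-k(|x_1-x|/\alpha)\big)\,\frac{(x_1-x)\wedge dx_1}{|x_1-x|^2}.
\]
For $x=z(\sigma)$ and $x_1=z(\sigma+\eta)$, the last factor equals $|Q_\eta|^{-2}Q_\eta\wedge P_\eta'\,d\eta$. Its integral is $\pi$, the angle subtended by the curve at one of its own points. After rescaling $\eta$ we obtain
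\begin{equation}\label{eq:Psi}
\Psi=\int_{|\eta|\le\pi/\alpha}F_\eta(Q_{\alpha\eta})\cdot P_{\alpha\eta}'\,d\eta,\qquad F_\eta(Q)=\frac{k(|\eta||Q|)}{2\pi}\,\frac{Q^\perp}{|Q|^2}.
\end{equation}
On the annulus, each $Q$-derivative of $F_\eta$ is $O(e^{-c|\eta|})$. So \eqref{eq:prod} and \eqref{eq:comp} give $\|\Psi\|_{H^{1/2}}\lesssim Z$. Differentiating \eqref{eq:Psi} in time and using \eqref{eq:tame}, we get in the same way $\|\partial_t\Psi\|_{H^{1/2}}\lesssim A_M$. This proves (i).

For a fixed curve $z\in H^{5/2}$ and a fixed $\eta$, we have $Q_{\alpha\eta}\to z'$ and $P_{\alpha\eta}\to z'/2$ in $H^{3/2}$ as $\alpha\to0$. By dominated convergence and \eqref{eq:bessel},
\[
\Psi\to\frac12\int_\R F_\eta(z')\cdot z''\,d\eta=\frac{z'\wedge z''}{4|z'|^3}=\frac\kappa4\quad\text{in }H^{1/2}.
\]
This proves (iii).

\subsection{Ellipticity}

It remains to prove (iv). We work at $t=0$ and write $A=A_M$. Let $\nu(\sigma)=\partial_y\Xi(\sigma,\bar h(\sigma))$. Then $z_0'\wedge\nu=1$ and $z_0''=\nu\bar h''+\varrho$, where $\varrho$ is a smooth function of $(\sigma,\bar h,\bar h')$. By \eqref{eq:Psi},
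\begin{equation}\label{eq:split}
\Psi_0(\sigma)=\int_{|\eta|\le\pi/\alpha}\int_0^1\lambda\big(a_{\eta,\lambda}(\sigma)\,\bar h''(\sigma+\lambda\alpha\eta)+\tilde a_{\eta,\lambda}(\sigma)\big)\,d\lambda\,d\eta,
\end{equation}
where $a_{\eta,\lambda}=F_\eta(Q_{\alpha\eta})\cdot\nu(\cdot+\lambda\alpha\eta)$ and $\tilde a_{\eta,\lambda}=F_\eta(Q_{\alpha\eta})\cdot\varrho(\cdot+\lambda\alpha\eta)$. Both coefficients are $O(e^{-c|\eta|})$ in $C^\gamma$ and $O(Ae^{-c|\eta|})$ in $H^{3/2}$. Moreover, uniformly in $\sigma$,
\begin{equation}\label{eq:freeze}
a_{\eta,\lambda}=\frac{k(|\eta|\ell)}{2\pi\ell^2}+O(\alpha^\gamma e^{-c|\eta|}).
\end{equation}

Suppose that $\|u\|_{C^\gamma}\lesssim1$ and $\|u\|_{H^{3/2}}\lesssim A$. Interpolation between $L^2$ and $L^\infty$ gives
\[
\|\Delta_ju\|_{L^6}\lesssim A^{1/3}2^{-j/2-2\gamma j/3},\qquad\|\Delta_ju'\|_{L^3}\lesssim\min(2^j,A^{2/3}2^{-\gamma j/3}).
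\]
Therefore $\|u\|_{B^{1/2}_{6,2}}\lesssim A^{1/3}$ and $\|u'\|_{L^3}\lesssim A^{2/(3+\gamma)}$. We use the first bound for $a_{\eta,\lambda}$ and $\tilde a_{\eta,\lambda}$, and the second for $\bar h'$. By H\"older's inequality and the characterization of $B^{1/2}_{6,2}$ by differences,
\[
\big[\delta_\omega a_{\eta,\lambda}\;\bar h''(\cdot+\lambda\alpha\eta+\omega)\big]+\big[\delta_\omega\tilde a_{\eta,\lambda}\big]\lesssim A^{\gamma_*}e^{-c|\eta|}.
\]
Apply $\delta_\omega$ to \eqref{eq:split}, use \eqref{eq:freeze}, and extend the integral to $\eta\in\R$. We find
\begin{equation}\label{eq:para}
\delta_\omega\Psi_0=\mathcal T(\delta_\omega\bar h'')+r_\omega,\qquad[r_\omega]\lesssim\alpha^\gamma A+A^{\gamma_*},
\end{equation}
where $\mathcal Tu(\sigma)=(\mathcal T_{\ell(\sigma)}u)(\sigma)$ and, for a constant $l>0$,
\[
\mathcal T_lu=\frac1{2\pi l^2}\int_\R\int_0^1\lambda\,k(|\eta|l)\,u(\cdot+\lambda\alpha\eta)\,d\lambda\,d\eta .
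\]
By \eqref{eq:bessel}, $\mathcal T_l$ is the multiplier $m_l(\alpha n)$, with the smooth and strictly positive symbol
\[
m_l(\xi)=\frac1{2l^3}\int_0^1\lambda\,(1+\lambda^2\xi^2/l^2)^{-3/2}\,d\lambda .
\]

We invert $\mathcal T$ on bounded frequencies. Define $\varpi_l$ by $\int_\R\varpi_l(\eta)e^{i\eta\xi}d\eta=\zeta(\xi/L)/m_l(\xi)$, and put
\[
\Pi u(\sigma)=\int_\R\varpi_{\ell(\sigma)}(\eta)\,u(\sigma+\alpha\eta)\,d\eta .
\]
For $l$ in the range of $\ell$ we have $|\varpi_l(\eta)|\le C_L(1+|\eta|)^{-3}$. Hence $\|\Pi\|_{L^2\to L^2}\le C_L$. Also $\Pi=\Pi S_{2L}$, by the support of the symbol. In
\[
\Pi\mathcal Tu(\sigma)=\int_\R\varpi_{\ell(\sigma)}(\eta)\,(\mathcal T_{\ell(\sigma+\alpha\eta)}u)(\sigma+\alpha\eta)\,d\eta,
\]
replacing $\ell(\sigma+\alpha\eta)$ by $\ell(\sigma)$ produces exactly $S_Lu(\sigma)$. Since $\ell$ is bounded in $C^\gamma$, this replacement changes the integral by at most
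\[
C_L\int_\R\int_\R\int_0^1\frac{|\alpha\eta|^\gamma}{(1+|\eta|)^3}\,e^{-c|\eta_1|}\,|u(\sigma+\alpha\eta+\lambda\alpha\eta_1)|\,d\lambda\,d\eta_1\,d\eta .
\]
By Minkowski's inequality, $\|\Pi\mathcal T-S_L\|_{L^2\to L^2}\le C_L\alpha^\gamma$. Applying $\Pi$ to \eqref{eq:para}, we obtain
\[
[\delta_\omega S_L\bar h'']\le C_L\big([\delta_\omega S_{2L}\Psi_0]+\alpha^\gamma A+A^{\gamma_*}\big).
\]
Finally, $S_L\bar h=S_Lh$ because $M\ge2L$, so $A_L\lesssim1+[\delta_\omega S_L\bar h'']$. This proves (iv). \qed

\end{document}
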